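\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\flow}{\text{flow}}
\newcommand{\cut}{\text{cut}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Multiple Unicast in Polymatroidal and Wireless Networks:\\ A Proof by Deleting Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kannan and Viswanath showed that local physical-layer coding, followed by routing, comes within a factor $O(\log k)$ of the cut-set bound for $k$ unicast sessions in several kinds of wireless networks. Their result rests on a flow-cut theorem for bidirected polymatroidal networks. The known proof of that theorem combines a convex relaxation with Bourgain's randomized metric embedding.

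We give a one-page deterministic proof. We delete the sources one at a time and track a single potential. When $j$ sources remain, some deletion raises the potential by at most a $1/j$ fraction of the cost of one {\em single-commodity} flow. The logarithm is the harmonic sum $H_k=1+\frac12+\dots+\frac1k$, and the gap is at most $8H_k$. The polynomial-time algorithm and the wireless capacity approximations follow.
\end{abstract}

\section{Introduction}

In a layered wireless network, each channel is coded on its own, and messages are routed over the resulting bit pipes. Kannan and Viswanath \cite{KV} proved that this design is approximately optimal for multiple unicast when the channels are reciprocal. They model the bit pipes by a {\em bidirected polymatroidal network}, in which edges that meet at a node share a submodular capacity. Their central theorem, proved with Chekuri and Raja \cite{CKRV}, is that routing in such a network achieves the cut bound up to a factor $O(\log k)$.

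This paper has two aims:
\begin{itemize}
\item to obtain that theorem from the classical theorem for one commodity by an elementary argument, and
\item to recover from it the approximate optimality of layering.
\end{itemize}

\subsection{Prior Work}

\subsubsection{Flow-Cut Gaps}
Leighton and Rao \cite{LR} proved a logarithmic gap for uniform demands in undirected graphs. Linial, London and Rabinovich \cite{LLR} and Aumann and Rabani \cite{AR} obtained $O(\log k)$ for arbitrary demands, using Bourgain's embedding \cite{Bourgain}. That embedding measures distances to random sets of logarithmically many densities. Its analysis matches each density to a radius at which the balls around two points have suitable sizes. G\"unl\"uk \cite{Gunluk} showed that $k$ can be replaced by the size of a vertex cover of the demand pairs.

\subsubsection{Polymatroidal Networks}
The model and its max-flow min-cut theorem for one commodity are due to Lawler and Martel \cite{LM} and Hassin \cite{Hassin}. The multicommodity proof of \cite{CKRV} builds on the work of Feige, Hajiaghayi and Lee \cite{FHL} on node capacities. It passes to an undirected network and rewrites the dual of the flow program through the Lov\'asz extension. It then embeds the dual metric in the line, using Bourgain's construction \cite{Bourgain,MR}, and rounds the embedding to a cut. Lee, Mendel and Moharrami \cite{LMM} extended the rounding from lines to certain trees. Every proof of the $O(\log k)$ bound for this model that we know of relies on Bourgain's construction.

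\subsection{Summary of Results}
We reprove the flow-cut theorem of \cite{KV,CKRV}, including its algorithmic and tightness statements (Theorem~\ref{thm:main}). From it we derive the ``meta theorem'' of \cite{KV} in the following form (Theorem~\ref{thm:meta}).
\begin{quote}
{\em If each channel has a reciprocal local scheme that meets its cut-set bound within a factor $\alpha$, in the sense of Definition~\ref{def:good}, then local coding and routing meet the cut-set bound of the network within a factor $8\alpha H_k$.}
\end{quote}
The flow-cut proof has three steps.
\begin{enumerate}
\item If the rates cannot be routed, a separating hyperplane gives edge lengths under which the pairs are far apart. This is the standard criterion of Iri and of Onaga and Kakusho \cite{Iri,OK}.
\item Deleting sources greedily produces a set $A$ such that the distance to $A$ retains a $1/(2H_k)$ fraction of the total distance between the pairs.
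\item Directing every pair towards $A$ and merging the pairs into one commodity gives a feasible flow. Its cost bounds the retained distance, which contradicts step 1.
\end{enumerate}

The new ingredient is the proof of step 2 (Lemma~\ref{lem:delete}). Up to the constant, its conclusion is the line-embedding theorem that \cite{CKRV} takes from the literature. Here it follows from one triangle inequality and a telescoping sum, without sampling, scales or ball counting. Step 3 uses the Lawler--Martel theorem in place of the undirected model, the convex relaxation and the rounding. That theorem concerns one commodity only, and Appendix~\ref{app:LM} proves the form we need in a few lines.

Several ideas are borrowed. Distances to subsets are the coordinates used by Fr\'echet and Bourgain. Greedy deletion of points was proposed by Fiat for the $k$-median problem, and Chrobak, Kenyon and Young \cite{CKY} analyzed it by averaging and a harmonic sum, as we do. The truncated potential below is what adapts their method to pairs. Controlling many commodities through single-commodity flows is familiar from the cut-matching game \cite{KRV}.

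\subsection{Organization}
Sec.~\ref{sec:layer} fixes the wireless model. Sec.~\ref{sec:poly} contains the new proof and can be read on its own. Sec.~\ref{sec:local} recalls the local schemes for the channels studied in \cite{KV}, and Sec.~\ref{sec:capacity} derives the capacity approximations. We do not revisit the supplementary results of \cite{KV} on special traffic patterns in directed networks.

\section{Layered Architecture}\label{sec:layer}

A network on a node set $V$ carries independent messages from $s_i$ to $t_i\ne s_i$ at rates $R_i\ge0$, for $i=1,\dots,k$. For $\Omega\subseteq V$, write
\[
R(\Omega)=\sum_{i:\ s_i\in\Omega,\ t_i\notin\Omega}R_i .
\]
The cut-set bound \cite{EK} says that achievable rates satisfy
\[
R(\Omega)\le C(\Omega):=\sup I(X_\Omega;Y_{\Omega^c}\mid X_{\Omega^c})\qquad\text{for all }\Omega .
\]
The supremum is over admissible joint input distributions, and we condition on the channel states when there are any.

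The network is {\em composed of} channels $j=1,2,\dots$ if these have separate inputs $X^j$, separate outputs $Y^j$ and independent noises. Given all the inputs, the entropy of the outputs is then a sum over the channels. Given only $X_{\Omega^c}$, it is at most $\sum_j H(Y^j_{\Omega^c}\mid X^j_{\Omega^c})$. Subtracting gives
\begin{equation}\label{eq:decomp}
C(\Omega)\le\sum_j C_j(\Omega),
\end{equation}
where $C_j$ is the cut-set value of channel $j$ alone. A {\em layered scheme} uses a separate code on each channel to create reliable bit pipes, and routes the messages over them.

\section{Polymatroidal Networks}\label{sec:poly}

\subsection{Definitions}
A {\em rank function} is a monotone submodular set function that vanishes on $\emptyset$. A {\em polymatroidal network} is a directed graph $G=(V,E)$, possibly with parallel edges. Each node $v$ has a rank function $\rho_v^+$ on its outgoing edges and a rank function $\rho_v^-$ on its incoming edges. For a vector $z$, we write $z(F)$ for the sum of its entries over $F$. The {\em feasible loads} form the polytope
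\[
K=\{z\in\mb R_+^E:\ z(F)\le\rho_v^{\pm}(F)\text{ for every $v$ and every $F$ in the domain of }\rho_v^\pm\}.
\]

To price a cut $\Omega$, assign each edge leaving $\Omega$ to one of its ends, and let $F_v$ be the set assigned to $v$. The cost $\nu(\Omega)$ is the minimum, over all assignments, of
\[
\sum_{u\in\Omega}\rho^+_u(F_u)+\sum_{v\notin\Omega}\rho_v^-(F_v).
\]
The region $\mc R_\flow$ consists of the rate tuples that can be routed fractionally with total load in $K$. The region $\mc R_\cut$ consists of those with $R(\Omega)\le\nu(\Omega)$ for all $\Omega$. A feasible load puts at most $\nu(\Omega)$ on the edges leaving $\Omega$, so $\mc R_\flow\subseteq\mc R_\cut$.

The network is {\em bidirected} if an involution $\tau$ pairs each edge with a reverse edge, and $\rho_v^-(F)=\rho_v^+(\tau F)$ for all $v$ and $F$. We use only two consequences of this:
\begin{equation}\label{eq:sym}
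z\in K\ \Longrightarrow\ z\circ\tau\in K,\qquad\qquad \nu(\Omega)=\nu(\Omega^c).
\end{equation}
For algorithmic statements, the rank functions are given by value oracles. All numbers are rational, and their bit length counts as input size.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Consider a bidirected polymatroidal network with $k$ source-destination pairs.
\begin{enumerate}
\item[(a)] $\mc R_\cut/(8H_k)\subseteq\mc R_\flow\subseteq\mc R_\cut$.
\item[(b)] Given $R\neq0$, a deterministic polynomial-time algorithm finds $\lambda^*=\max\{\lambda:\lambda R\in\mc R_\flow\}$, a flow attaining it, and a cut with $\nu(\Omega)/R(\Omega)\le10H_k\lambda^*$.
\item[(c)] There are networks with arbitrarily large $k$ whose gap is at least a constant times $\log k$.
\end{enumerate}
In (a) and (b), $k$ may be replaced by the size of any given node set $S$ that contains an end of every pair.
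\end{theorem}

The theorem of Lawler and Martel \cite{LM} states that, in any polymatroidal network, the maximum flow from $s$ to $t$ equals the least $\nu(\Omega)$ with $s\in\Omega$ and $t\notin\Omega$. An optimal flow and an optimal cut can be found in polynomial time. We use the version with supplies and demands.

\begin{lemma}[One commodity]\label{lem:LM}
Let $b\in\mb R^V$ satisfy $b(V)=0$. Either some $z\in K$ has net outflow $b_v$ at every node $v$, or some cut has $\nu(\Omega)<b(\Omega)$. Such a load or such a cut can be found in polynomial time.
\end{lemma}

\begin{proof}
Add a source $s$ with an edge of capacity $b_v$ to each $v$ having $b_v>0$. Add a sink $t$ with an edge of capacity $-b_v$ from each $v$ having $b_v<0$. Extend the rank functions additively to these edges. If $B$ is the total supply, the cut $\{s\}\cup\Omega$ costs $B-b(\Omega)+\nu(\Omega)$. So either a flow of value $B$ exists, or a minimum cut has $\nu(\Omega)<b(\Omega)$.
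\end{proof}

The next lemma is the source of the logarithm. Write $\dist(v,A)=\min_{a\in A}\dist(v,a)$, with $\dist(v,\emptyset)=\infty$.

\begin{lemma}[Deleting sources]\label{lem:delete}
Let $\dist$ be a pseudometric on $V$, and let $S\subseteq V$ contain an end of every pair. For nonempty $A\subseteq S$, put
\[
\Delta(A)=\sum_iR_i\,\bigl|\dist(s_i,A)-\dist(t_i,A)\bigr| .
\]
Then one can find, in polynomial time, a nonempty $A\subseteq S$ with
\[
\sum_iR_i\dist(s_i,t_i)\le 2H_{|S|}\,\Delta(A).
\]
\end{lemma}

\begin{proof}
For a pair $(s,t)$, define
\[
m(A)=\min\bigl\{\dist(s,A),\ \dist(t,A),\ \tfrac12\dist(s,t)\bigr\}.
\]
We claim that, for nonempty $A$,
\begin{equation}\label{eq:key}
\sum_{a\in A}\bigl[m(A-a)-m(A)\bigr]\ \le\ \bigl|\dist(s,A)-\dist(t,A)\bigr| .
\end{equation}
If $m(A)=\frac12\dist(s,t)$, then no deletion changes $m$. Otherwise we may assume, by symmetry, that $m(A)=\dist(s,a)<\frac12\dist(s,t)$ for some $a\in A$. Only the deletion of $a$ can change $m$, and $m(A)=\dist(s,A)$. It therefore suffices to show that $m(A-a)\le\dist(t,A)$. This is clear if a point of $A$ nearest to $t$ survives the deletion. If none survives, then
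\[
\dist(t,A)=\dist(t,a)\ge\dist(s,t)-\dist(s,a)>\tfrac12\dist(s,t)\ge m(A-a).
\]
This proves \eqref{eq:key}.

Let $\Psi(A)=\sum_iR_i\,m_i(A)$, where $m_i$ is the function $m$ of the $i$-th pair. By \eqref{eq:key}, every nonempty $A$ has a point whose deletion raises $\Psi$ by at most $\Delta(A)/|A|$. Start from $S$ and delete such points until none is left. Let $A_j$ be the set of size $j$ in this chain. Since $\Psi(S)=0$,
\[
\tfrac12\sum_iR_i\dist(s_i,t_i)=\Psi(\emptyset)-\Psi(S)\le\sum_{j=1}^{|S|}\frac{\Delta(A_j)}{j}\le H_{|S|}\max_j\Delta(A_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $S$ to be the set of sources, or any set as in the statement, and put $H=H_{|S|}$. We may assume that $G$ is connected, by adding pairs of opposite edges that contribute nothing to any rank function. Let $R\in\mc R_\cut$, and suppose that $R/(8H)\notin\mc R_\flow$.

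{\em Step 1: lengths.} Let $L$ be the polytope of loads obtained by routing $R$ along simple paths. It is disjoint from $8HK$. So is $L+\mb R_+^E$, because decreasing a feasible load keeps it feasible. A separating hyperplane gives $\ell\in\mb R_+^E$ with
\[
\min_{y\in L}\ip{\ell}{y}>8Hw,\qquad\text{where } w=\max_{z\in K}\ip{\ell}{z}.
\]
Let $\dist$ be the shortest-path pseudometric for the symmetric lengths $\ell(e)+\ell(\tau e)$. Routing along shortest paths shows that
\[
D:=\sum_iR_i\dist(s_i,t_i)\ \ge\ \min_{y\in L}\ip{\ell}{y}\ >\ 8Hw .
\]

{\em Step 2: deletion.} Lemma~\ref{lem:delete} gives a set $A$ with $D\le2H\Delta(A)$. Put $f(v)=\dist(v,A)$.

{\em Step 3: one commodity.} For each pair, place a supply $R_i$ at the end with the larger value of $f$, and a demand $R_i$ at the other end. Break ties arbitrarily. Let $b$ be the resulting vector of net supplies, so that $\ip fb=\Delta(A)$. Only pairs separated by $\Omega$ contribute to $b(\Omega)$, and hence
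\begin{equation}\label{eq:b}
b(\Omega)\le R(\Omega)+R(\Omega^c).
\end{equation}
Whenever some $z\in K$ has net outflow $\gamma b$ with $\gamma>0$, we have
\begin{equation}\label{eq:cost}
\frac{\gamma D}{2H}\le\gamma\ip fb=\sum_{e=(u,v)}z_e\bigl(f(u)-f(v)\bigr)\le\sum_ez_e\bigl(\ell(e)+\ell(\tau e)\bigr)\le2w,
\end{equation}
where the last step uses \eqref{eq:sym}. Since $R\in\mc R_\cut$, \eqref{eq:b} and \eqref{eq:sym} give $b(\Omega)\le2\nu(\Omega)$ for all $\Omega$. By Lemma~\ref{lem:LM}, such a $z$ exists for $\gamma=\frac12$. Then \eqref{eq:cost} gives $D\le8Hw$, contradicting Step 1.
\end{proof}

\begin{remark}
Take $S=V$, and delete the points in uniformly random order. Averaging \eqref{eq:key} gives, for every pair $(s,t)$,
\[
\tfrac12\dist(s,t)\le\sum_{j=1}^{|V|}\frac1j\,\mb E\bigl|\dist(s,A_j)-\dist(t,A_j)\bigr|\le H_{|V|}\dist(s,t).
\]
So the same inequality also proves Bourgain's theorem for $\ell_1$, with distortion $2H_{|V|}$.
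\end{remark}

\subsection{Algorithm and Tightness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We use two facts from \cite{GLS}. Submodular functions can be minimized in polynomial time, and a rational linear program with a polynomial-time separation oracle can be solved in polynomial time. The first gives a separation oracle for $K$. The second then yields $\lambda^*$ and an optimal flow, using one variable for each edge and commodity.

If $\lambda^*=0$, some pair with $R_i>0$ is not joined by edges of positive rank at both ends. The nodes reachable from $s_i$ along such edges form a cut of cost zero. So assume that $\lambda^*>0$. By linear programming duality,
\[
\lambda^*=\min\{w:\ \ell\ge0,\ \ \ip\ell y\ge1\ \ \forall y\in L,\ \ \ip\ell z\le w\ \ \forall z\in K\}.
\]
These constraints can be separated by shortest paths and by linear optimization over $K$, so we can compute an optimal $\ell$. It has $w=\lambda^*$ and $D\ge1$.

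Construct $A$ and $b$ as in Steps 2 and 3, and put $\gamma=5H\lambda^*$. By \eqref{eq:cost}, no feasible load has net outflow $\gamma b$. Lemma~\ref{lem:LM} therefore returns a cut with
\[
\nu(\Omega)<\gamma b(\Omega)\le\gamma\bigl(R(\Omega)+R(\Omega^c)\bigr).
\]
Since $\nu(\Omega)=\nu(\Omega^c)$, one of $\Omega$ and $\Omega^c$ has ratio less than $2\gamma=10H\lambda^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
This is the example of \cite{LR}. For some constant $\eta>0$, there are $3$-regular graphs on arbitrarily many nodes $n$ in which at least $\eta\min(|\Omega|,|\Omega^c|)$ edges leave each $\Omega$ \cite{HLW}. Orient every edge both ways, and set $\rho_v^\pm(F)=|F|$. Give each of the $k=n(n-1)$ ordered pairs the rate $\eta/n$. This tuple $R$ lies in $\mc R_\cut$.

Each node is at distance more than $r=\log_2(n/6)$ from at least $n/2$ nodes. Routing $\lambda R$ thus requires total load at least $\lambda\eta nr/2$. The total capacity is $3n$, so $\lambda\le6/(\eta r)=O(1/\log k)$.
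\end{proof}

\section{Local Physical Layer Schemes}\label{sec:local}

The channel models, and the choice of a scheme for each, follow \cite{KV}. We quote the single-hop coding theorems and check the property that the network argument needs. A channel and its reciprocal are treated together as one channel. Gaussian channels have unit noise power. The formulas are for complex signals, and all logarithms are halved for real ones.

\begin{defn}\label{def:good}
A channel $j$ is {\em $\alpha$-good} if there is a bidirected polymatroidal network on its nodes, with feasible loads $K_j$ and cut costs $\nu_j$, such that
\begin{enumerate}
\item[(i)] every vector of bit-pipe rates in $K_j/\alpha$ is achievable by coding on this channel alone, and
\item[(ii)] $C_j(\Omega)\le\nu_j(\Omega)$ for all $\Omega$.
\end{enumerate}
We allow (ii) to be evaluated at a stated lower power. We also allow both conditions to be measured in degrees of freedom (DOF).
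\end{defn}

\subsection{Broadcast and Multiple Access Channels}
A central node broadcasts to at most $d$ neighbors and hears them over a multiple access channel (MAC). Given a rank function $g$ on the neighbors, use $g$ in both directions at the center, and give neighbor $i$ the capacity $g(\{i\})$. By subadditivity, a cut costs $g(F)$, where $F$ is the set of neighbors that it separates from the center. In each direction, the feasible loads form the polymatroid
\[
\mc P_g=\{z\ge0:\ z(F)\le g(F)\ \ \forall F\}.
\]

\paragraph{Linear deterministic channels.}
Over $\mb F_q$, neighbor $i$ receives $M_ix$, and the center receives $\sum_iM_i^Tx_i$. Let $g(F)$ be $\log q$ times the rank of the stacked matrices $M_i$, $i\in F$. This is the cut-set value in both directions, and $\mc P_g$ is the capacity region in both \cite{EK}. Hence $\alpha=1$.

\paragraph{Gaussian channels.}
The gains $h_i$ are reciprocal, and each node has power $P$ per edge. Let $g(F)=\log(1+P\sum_{i\in F}|h_i|^2)$. The MAC achieves $\mc P_g$. By uplink-downlink duality \cite{JVG}, so does the broadcast channel with the same total power. At power $P/d$ per edge, the broadcast cut is at most $g(F)$. The MAC cut is at most $\log\bigl(1+\frac Pd(\sum_{i\in F}|h_i|)^2\bigr)$, which is at most $g(F)$ by Cauchy--Schwarz. Hence $\alpha=1$, with cuts evaluated at power $P/d$.

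\paragraph{Erasure channels with commensurate feedback.}
Packets are erased independently with probability $\epsilon<1$, so the cut-set value is $g(F)=1-\epsilon^{|F|}$. As in \cite{KV}, the feedback links have rate region $\mc P_g$, and the overhead of acknowledgements is neglected. With acknowledgements, the broadcast channel achieves every $z$ that satisfies $\sum_iz_i/(1-\epsilon^i)\le1$ under all orderings of the receivers \cite{Wang,GGT}. These weights decrease with $i$. For $z\in\mc P_g$, summation by parts therefore gives
\[
\sum_i\frac{z_i}{1-\epsilon^i}\le\sum_{i=1}^d\frac{\epsilon^{i-1}-\epsilon^i}{1-\epsilon^i}=\sum_{i=1}^d\frac{\epsilon^{i-1}}{1+\epsilon+\dots+\epsilon^{i-1}}\le H_d .
\]
Hence $\alpha=H_d$.

\paragraph{Fading MIMO channels with delayed channel state information (CSI).}
The center has $l$ antennas, and neighbor $i$ has $m_i$. Put $p=\min(l,\sum_im_i)$. In DOF, the cut-set value is $g(F)=\min(l,\sum_{i\in F}m_i)$, and the MAC achieves $\mc P_g$ \cite{TV}. With delayed CSI, $n$ transmit antennas can give $1/H_n$ DOF to each of $n$ receive antennas \cite{MAT}.

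Given $z\in\mc P_g$, split each $z_i$ equally among the antennas of neighbor $i$. The resulting vector has entries at most $1$ and sum at most $p$. It is therefore a convex combination of indicator vectors of sets of at most $p$ antennas. Time sharing achieves $z/H_p$, and hence $\alpha=H_p$.

\subsection{Channels with Interference}
Now the antennas of all the nodes form an arbitrary bidirected graph of maximum degree $d$, with independent gains on its directed edges. For a parameter $r$, let $\rho_v^\pm(F)$ be $r$ times the number of antennas of $v$ that $F$ touches.

A load is feasible exactly when each antenna sends at most $r$ and receives at most $r$. The feasible loads thus form $r$ times the matching polytope of the bipartite graph of transmit and receive antennas \cite{Schrijver}. Each matching is an interference channel. By time sharing, (i) holds with $\alpha=2$ if every pair in a matching can get rate $r/2$.

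A cut costs $r\kappa$, where $\kappa$ is the least number of antennas that cover the edges leaving it. The gain matrix $M$ across the cut is supported on a total of $\kappa$ rows and columns. Consequently,
\begin{equation}\label{eq:rank}
\operatorname{rank}M\le\kappa,\qquad\text{and $M$ has at most $\kappa d$ nonzero entries.}
\end{equation}

\paragraph{Fixed Gaussian channels.}
Take $r=1$ DOF. For almost all gains, real interference alignment gives each pair $1/2$ DOF \cite{Motahari}. The rank bound in \eqref{eq:rank} gives (ii).

\paragraph{Fading linear deterministic channels.}
The gains are i.i.d.\ and uniform on $\mb F_q\setminus\{0\}$. Take $r=\log q$, so that the rank bound again gives (ii). Ergodic alignment \cite{NGJV} gives each pair the rate $r/2$. It repeats the symbols in a second state, in which the cross gains are negated and the direct gains are multiplied by a fixed element other than $0$ and $-1$. Adding the two outputs cancels the interference. This scheme needs $q>2$, a condition that \cite{KV} leaves implicit; for $q=2$ the gains do not fade.

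\paragraph{Fast fading Gaussian channels.}
The gains are i.i.d.\ copies of a symmetric random variable $h$, with $\mb E|h|^2=1$ and $\beta:=\frac12e^{-\mb E\ln|h|^2}<\infty$. Each antenna has power $P$ in every fading state. Take $r=\mb E\log(1+2P|h|^2)$. Ergodic alignment, with the direct gains unchanged, gives each pair the rate $r/2$ \cite{NGJV}.

To check (ii), let $P'=P/(\beta d^2)$, and let $Q$ be an input covariance with diagonal entries at most $P'$. Each row of $M$ has at most $d$ nonzero entries. So Cauchy--Schwarz gives $\operatorname{tr}(MQM^*)\le dP'\|M\|_F^2$, whose expectation is at most $\kappa d^2P'$ by \eqref{eq:rank}. For $\kappa\ge1$, the rank bound and the concavity of the logarithm give
\[
\mb E\log\det(I+MQM^*)\le\kappa\,\mb E\log\Bigl(1+\frac{\operatorname{tr}(MQM^*)}{\kappa}\Bigr)\le\kappa\log\Bigl(1+\frac P\beta\Bigr)\le\kappa r .
\]
The last step is Jensen's inequality for the convex function $x\mapsto\log(1+2Pe^x)$, applied to $\ln|h|^2$. Hence $\alpha=2$, with cuts evaluated at power $P/(\beta d^2)$.

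\section{Approximate Capacity Results for Wireless Networks}\label{sec:capacity}

Write $\mc C_\cut=\{R:\ R(\Omega)\le C(\Omega)\ \forall\Omega\}$ for the cut-set region of the wireless network, and $\mc D_\cut$ for its DOF version.

\begin{theorem}\label{thm:meta}
In a network composed of $\alpha$-good channels, a layered scheme achieves every $k$-unicast rate tuple in $\mc C_\cut/(8\alpha H_k)$. The region $\mc C_\cut$ is evaluated at the power, and in the units, used in condition (ii).
\end{theorem}

\begin{proof}
Superimpose the polymatroidal networks of the channels. Keep their edges distinct, and add their rank functions at each node. The result is bidirected, with $K=\prod_jK_j$ and $\nu=\sum_j\nu_j$. By \eqref{eq:decomp} and (ii), $\mc C_\cut\subseteq\mc R_\cut$. For $R\in\mc C_\cut$, Theorem~\ref{thm:main} routes $R/(8\alpha H_k)$ with a load in $K/\alpha$. By (i), the local codes provide bit pipes for this load.
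\end{proof}

Substituting the values from Sec.~\ref{sec:local} gives the seven cases of \cite{KV}. Here $d$ and $p$ denote their maxima over the channels.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
Network & Region achieved by a layered scheme\\
\hline
Gaussian broadcast and MAC & $\mc C_\cut(P/d)\,/\,(8H_k)$\\
Broadcast erasure, commensurate feedback & $\mc C_\cut\,/\,(8H_dH_k)$\\
Fast fading Gaussian & $\mc C_\cut\bigl(P/(\beta d^2)\bigr)\,/\,(16H_k)$\\
Fixed Gaussian, almost all gains & $\mc D_\cut\,/\,(16H_k)$\\
Linear deterministic broadcast and MAC & $\mc C_\cut\,/\,(8H_k)$\\
MIMO broadcast and MAC, delayed CSI & $\mc D_\cut\,/\,(8H_pH_k)$\\
Fast fading linear deterministic ($q>2$) & $\mc C_\cut\,/\,(16H_k)$\\
\hline
\end{tabular}
\end{center}

In every row, $k$ may be taken to be the number of distinct sources. In the fast fading Gaussian row, the power loss is $\beta d^2$, compared with $\beta d^3$ in \cite{KV}.

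\appendix

\section{A Direct Proof of the Alternative in Lemma~\ref{lem:LM}}\label{app:LM}

This appendix is for readers who prefer not to quote \cite{LM}. It is a threshold argument of the kind used in \cite{CKRV}, for one commodity.

Let $K^+$ be the set of loads that obey all the constraints $\rho_v^+$, and define $K^-$ likewise. Let $\partial z$ denote the net outflow of $z$. If no feasible load has net outflow $b$, then $(b,0)$ lies outside the polytope $\{(\partial z^+,\,z^+-z^-):z^\pm\in K^\pm\}$. A separating hyperplane gives $f\in\mb R^V$ and $x^+,x^-\in\mb R^E$ such that $x^+_e+x^-_e=f(u)-f(v)$ for each edge $e=(u,v)$, and
\[
\ip fb>W:=\max_{z\in K^+}\ip{x^+}z+\max_{z\in K^-}\ip{x^-}z .
\]
For a rank function $\rho$, the greedy algorithm \cite{Schrijver} gives $\max_{z\in\mc P_\rho}\ip xz=\int_0^\infty\rho(\{e:x_e\ge t\})\,dt$. Thus $W$ is the sum of these integrals over all the rank functions $\rho_v^\pm$.

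Let $\Omega_\theta=\{v:f(v)>\theta\}$. An edge $e=(u,v)$ leaving $\Omega_\theta$ has $x_e^+\ge f(u)-\theta$ or $x_e^-\ge\theta-f(v)$. Assign it to $u$ in the first case, and to $v$ otherwise. By monotonicity,
\[
\nu(\Omega_\theta)\le\sum_{u:f(u)>\theta}\rho_u^+\bigl(\{e:x_e^+\ge f(u)-\theta\}\bigr)+\sum_{v:f(v)\le\theta}\rho_v^-\bigl(\{e:x_e^-\ge\theta-f(v)\}\bigr).
\]
Integrating over $\theta$, and using $b(V)=0$, we get
\[
\int\nu(\Omega_\theta)\,d\theta\le W<\ip fb=\int b(\Omega_\theta)\,d\theta .
\]
So $\nu(\Omega_\theta)<b(\Omega_\theta)$ for some $\theta$. \qed

\end{document}
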